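\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\bk}{\mathbf k}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Hom}{Hom}
\begin{document}
\title{Poincar\'e duality at the ends of open sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We define Rabinowitz Floer homology for every relatively compact open subset of a semipositive symplectic manifold that is closed or convex at infinity. We prove that it satisfies Poincar\'e duality and is a commutative Frobenius algebra. No condition is imposed on the boundary, and the symplectic form need not be exact or rational. For the interior of a Liouville domain we recover the Frobenius algebra of Cieliebak, Hingston and Oancea. For exact Lagrangians in a Liouville manifold we extend their open-closed relations to arbitrary open sets. Examples on the cylinder show that duality fails for the symplectic homology of the boundary itself.
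\end{abstract}
\maketitle

\section{Introduction}

Floer and Hofer~\cite{FH} defined symplectic homology for arbitrary bounded open subsets of $\R^{2n}$, and much of its algebraic structure is now available for arbitrary compact subsets of a symplectic manifold~\cite{Gr,Var,TV,AGV}. Rabinowitz Floer homology has stayed closer to contact geometry. Cieliebak, Hingston and Oancea~\cite[Theorems 1.1--1.3]{CHO} proved that, for the boundary of a Liouville domain, it satisfies a multiplicative Poincar\'e duality, is a graded Frobenius algebra, and is the closed sector of a graded open-closed TQFT. We show that the duality and the Frobenius structure require neither a contact boundary nor an exact filling.

{\bf Three questions. }
The Liouville structure enters~\cite{CHO} in two ways. Contact type hypersurfaces confine Floer curves, and actions are periods, so that the homology in a bounded action window is finite dimensional. It is therefore natural to ask:

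(a) Does the Frobenius structure exist for non-exact fillings?

(b) Does it exist if the boundary is not of contact type, or is not a hypersurface at all?

(c) Do the open-closed relations hold if the Lagrangian meets the boundary in an arbitrary way?

{\bf Poincar\'e duality for open sets. }
Let $(M^{2n},\omega)$ be closed or convex at infinity. We assume that it is \emph{semipositive}: no spherical class has $\omega>0$ and $3-n\le c_1<0$. This includes exact, aspherical, monotone and Calabi--Yau manifolds, and all manifolds of dimension at most $6$.

Fix a field $\bk$ and put $\Gamma=\omega(H_2(M;\Z))\subset\R$. Let $\K$ be the field of series $\sum_{\gamma\in\Gamma}c_\gamma T^\gamma$, $c_\gamma\in\bk$, with well-ordered support. Let $\cO$ be its valuation ring, $\mathfrak m$ the maximal ideal, and $\cE=\K/\mathfrak m$. For discrete $\Gamma$, the field $\K$ is the usual Novikov field. For exact $\omega$ we have $\K=\cO=\cE=\bk$.

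A \emph{window} is a bounded interval $I=[a,b)$, and we write $-I=[-b,-a)$. A compact set $K\subset M$ has symplectic homology groups $SH^I(K)$, with restriction maps and pair-of-pants products (see \S\ref{sec:floer}). For a relatively compact open set $U\subset M$ we define
\begin{equation}\label{eq:def}
 RFH^I(U)=\varinjlim_{C\subset U}\ \varprojlim_{K\subset U\setminus C}SH^I(K),
\end{equation}
where $C$ and $K$ are compact. We regard $SH^I(K)$ as discrete, and give the inverse limit the limit topology and the direct limit the finest linear topology for which the structure maps are continuous. (A topology is \emph{linear} if $0$ has a neighbourhood basis of $\cO$-submodules.) The corresponding cohomology $RFH^I(U)^*$ consists of the continuous homomorphisms to the discrete module $\cE$. For discrete $\Gamma$ this is the continuous dual over $\bk$.

\begin{theorem}[Poincar\'e duality]\label{thm:PD}
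For every relatively compact open set $U\subset M$ there is a canonical $\cE$-valued trace $\eps$ of odd degree such that
$$
 PD:RFH^I(U)\longrightarrow RFH^{-I}(U)^*,\qquad PD(x)(y)=\eps(xy),
$$
has the following properties.

(a) It is an isomorphism up to arbitrarily small action shifts. That is, for each $\eta>0$ there is a map $RFH^{-I}(U)^*\to RFH^{I+\eta}(U)$, natural in $I$, whose two compositions with $PD$ are the canonical maps from the window $I$ to the window $I+\eta$.

(b) If $\Gamma$ is discrete, then for all $a<b$ outside a subset of $\R$ of measure zero, $PD$ is a topological isomorphism of Tate vector spaces over $\bk$.
\end{theorem}

Here a Tate vector space is one that has an open linearly compact subspace, as in~\cite{CHO,COT}.

{\bf Frobenius algebra structure. }
The action shifts disappear when all windows are taken together. Give $\varinjlim_b\varprojlim_aRFH^{[a,b)}(U)$ the coarsest topology for which its maps to the modules $\varinjlim_bRFH^{[a,b)}(U)$, $a\in\R$, are continuous. We denote its quotient by the closure of $\{0\}$ by $RFH(U)$.

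By a \emph{Frobenius algebra} we mean a graded unital $\K$-algebra with a Hausdorff linear topology, a separately continuous product, and a continuous $\K$-linear trace $\eps$ such that $\eps(xy)$ is graded symmetric and $x\mapsto\eps(x\,\cdot)$ is a bijection onto the continuous $\K$-dual. The dual then inherits a product, whose transpose is the coproduct.

\begin{theorem}[Frobenius algebra structure]\label{thm:Frob}
For every relatively compact open set $U\subset M$, the pair-of-pants product and the trace make $RFH(U)$ a graded commutative Frobenius algebra over $\K$.
\end{theorem}

We grade by $\Z/2$, with the product in degree $0$. When Floer homology is $\Z$-graded as in~\cite{CHO}, all limits and duals can instead be taken degree by degree. The proofs are unchanged, and $\eps$ is supported in degree $1-2n$.

\begin{theorem}[Liouville domains]\label{thm:Liouville}
Let $U$ be the interior of a Liouville domain $V$ inside its completion. Then $RFH(U)\cong RFH(\p V)$ as topological algebras, and $\eps$ is, up to a global sign, the counit of~\cite{CHO}.
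\end{theorem}

The product and the counit determine the coproduct and the duality isomorphism of~\cite{CHO}, so these are recovered as well.

{\bf Open-closed structure. }
Let $M$ be a Liouville manifold and $L\subset M$ a properly embedded exact Lagrangian that is oriented, Spin and conical at infinity. Using chords of $L$ in place of periodic orbits we obtain $RFH(U;L)$. We write $\doteq$ for equality up to a sign that depends only on degrees.

\begin{theorem}[Open-closed relations]\label{thm:open}
For every relatively compact open set $U\subset M$, Theorems~\ref{thm:PD} and~\ref{thm:Frob} hold for $RFH(U;L)$, except for commutativity. Denote its trace by $\eps_L$. There are continuous maps $\zeta:RFH(U)\to RFH(U;L)$ and $\zeta^*:RFH(U;L)\to RFH(U)$ such that $\zeta$ is a unital algebra map into the graded centre, and
$$
 \eps(c\,\zeta^*(x))\doteq\eps_L(\zeta(c)\,x),\qquad \zeta\zeta^*=0.
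$$
\end{theorem}

The last identity is the graded Cardy condition of~\cite[Definition 6.1]{CHO} for an infinite dimensional open sector. We do not consider the additional identity imposed there in the finite dimensional case.

{\bf The questions answered. }
All three questions thus have positive answers. One might hope for two simpler statements: duality for $SH^I(\p U)$, which is the group used in~\cite{CHO}, and the Tate property for the whole of $RFH(U)$. Both are false.

\begin{proposition}\label{prop:examples}
Let $M=T^*S^1$ with fibre coordinate $p$, and $\bk=\Z/2$.

(a) For the annulus $U=\{0<p<1\}$ and any $a<0<b$, the space $SH^I(\p U)$ is not isomorphic to the symplectic cohomology $\Hom(SH^{-I}(\p U),\bk)$.

(b) There is a bounded open set $U$ for which $RFH(U)$ is not Tate.
\end{proposition}

We use semipositivity only to have classical transversality. We do not treat integer coefficients or non-exact Lagrangians.

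{\bf Plan of the paper and earlier work. }
The duality of~\cite{CHO} has been developed in the setting of Tate vector spaces~\cite{COT}, combined with BV operators and local systems~\cite{LO,COS}, and lifted to Calabi--Yau structures on Rabinowitz Fukaya categories~\cite{BJK,Gao}. These results concern Liouville domains. Rabinowitz Floer homology has also been defined for certain stable and virtually contact hypersurfaces~\cite{CFP} and for certain non-exact fillings~\cite{Ven,AK}, but we know of no Frobenius structure in those settings. A related duality without boundary conditions is the Calabi--Yau property of Tamarkin categories~\cite{KSZ}.

Several of our ingredients are borrowed. Definition~\eqref{eq:def} imitates the end cohomology of a noncompact manifold, whose duality was studied by Laitinen~\cite{La}. The exact sequence of \S\ref{ss:MV} and its proof by constant solutions are due to Varolgunes~\cite{Var}. The triangles of \S\ref{ss:triangles} are analogues of those in~\cite{CO,Ven}, and the vanishing used there replaces the vanishing for linear Hamiltonians in~\cite{CHO}. Gao~\cite{Gao} also derives duality from a trace. Working up to small shifts is familiar from persistence theory~\cite{CCS}.

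Our main step is to define the trace by a Mayer--Vietoris connecting map and to prove a Stokes formula for it (Lemma~\ref{lem:Stokes}). No confinement of curves near $\p U$ is needed. After the preparations in \S\ref{sec:floer}, we prove Theorem~\ref{thm:PD} in \S\ref{sec:PD}, Theorems~\ref{thm:Frob} and~\ref{thm:Liouville} in \S\ref{sec:Frob}, Theorem~\ref{thm:open} in \S\ref{sec:open}, and Proposition~\ref{prop:examples} in \S\ref{sec:ex}. Appendix~\ref{app} collects the facts about $\K$ that we use.

\section{Floer homology of commuting Hamiltonians}\label{sec:floer}

\subsection{Families of modules}

For an $\cO$-module $Y$ put $Y^\vee=\Hom_\cO(Y,\cE)$. We call its elements \emph{functionals}. By Lemma~\ref{lem:K}, functionals separate points and extend from submodules.

Order windows by their two endpoints. A \emph{family} is a functor $I\mapsto Y^I$ from windows to $\cO$-modules. Then $I\mapsto(Y^{-I})^\vee$ is again a family. The maps $Y^I\to Y^{I+\eta}$, $\eta>0$, are called \emph{shifts}. A family is \emph{null} if all shifts vanish. Null families are closed under subquotients, extensions, sums and products.

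A complex of families is \emph{almost exact} if its homology is null. A morphism $f:Y\to Z$ is an \emph{almost isomorphism} if its kernel and cokernel are null. In that case, shifting by $\eta/2$, lifting along $f$ and shifting again by $\eta/2$ defines a natural map $Z^I\to Y^{I+\eta}$ whose compositions with $f$ are shifts. Conversely, the existence of such maps for all $\eta$ makes $f$ an almost isomorphism. In particular, limits of almost isomorphisms are almost isomorphisms.

A family is \emph{tame} if the image of each shift is a subquotient of some $\K^m$. Subquotients of tame families are tame.

\begin{lemma}\label{lem:lim1}
If $(Y_t)_{t\in\mathbb N}$ is an inverse system of tame families, then $\varprojlim^1Y_t$ is null.
\end{lemma}

\begin{proof}
A shift factors through $\varprojlim^1$ of the system of its images, which vanishes by Lemma~\ref{lem:K}(c).
\end{proof}

\subsection{Recollections on Floer homology}

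We use the sign conventions of~\cite[\S4.2]{CHO}. If $M$ is convex, choose a conical end with radial coordinate $r$, disjoint from $\overline U$. All Hamiltonians are affine in $r$ at infinity. A slope is \emph{noncritical} if its absolute value is neither $0$ nor a Reeb period. Fix a Hamiltonian $\theta\ge0$ of noncritical slope that vanishes off the end and depends only on $r$ on it. If $M$ is closed, put $\theta=0$ and ignore all conditions on slopes.

Since $\R/\Gamma$ is divisible, we can fix a homomorphism $\alpha$ from smooth $1$-cycles to $\R/\Gamma$ with $\alpha(\p c)=\int_c\omega$. On a Liouville manifold we take $\alpha=\int\lambda$. The Floer complex $FC(H')$ of a regular time-dependent Hamiltonian of noncritical slope is generated by pairs $(x,\ell)$, where $x$ is a $1$-periodic orbit and $\ell\in\R$ lifts $\alpha(x)$. The action of $(x,\ell)$ is $\ell-\int H'(t,x)\,dt$, and $T^\gamma(x,\ell)=(x,\ell-\gamma)$. Thus $FC(H')$ is a finite dimensional $\K$-vector space. A curve $u$ lowers the total value of $\ell$ by $\int u^*\omega$. We write $FH^I(H')$ for the homology of $FC^{<b}(H')/FC^{<a}(H')$.

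We take the analytic foundations of this theory as known~\cite{HS,MS}. We fix a generic almost complex structure, of contact type at infinity, and perturb only Hamiltonian terms. Semipositivity then excludes sphere bubbles from moduli spaces of dimension at most $1$, including parametrized ones; compare the discussion in~\cite[\S1.3]{AGV}.

A \emph{datum} on a punctured surface $S$ is a $1$-form $\Phi$ with values in Hamiltonians. If $R_\Phi$ denotes its curvature, solutions satisfy
\begin{equation}\label{eq:energy}
 0\le E(u)\le\sum_{\rm inputs}\text{action}-\sum_{\rm outputs}\text{action}+\int_S\sup_MR_\Phi.
\end{equation}
For an autonomous, possibly degenerate, Hamiltonian $H$ we define
$$
 F^I(H)=\varinjlim_{H'}FH^I(H'),\qquad SH^I(K)=\varinjlim_{H|_K\le0}F^I(H).
$$
The first limit runs over regular $H'$ with $H'\le H-\eta(1+\theta)$ for some $\eta>0$. It can be computed with the \emph{approximants} $H-\eta(1+\theta)+\kappa$, where $\eta\to0$ is generic and $\kappa$ is a generic compactly supported perturbation, as $C^\infty$-small as we like. There are continuation maps $F^I(H)\to F^I(G)$ for $H\le G$. For a constant $c$ we have $F^I(H+c)=F^{I+c}(H)$, and hence
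\begin{equation}\label{eq:zero}
 F^I(H)\to F^I(G)\ \text{ vanishes if }\ G\ge H+(b-a).
\end{equation}

Now let $\cH$ be a vector space of Poisson commuting Hamiltonians that contains $1$ and $\theta$. An $\cH$-valued datum has curvature $d\Phi$. The $\cH$-valued data with prescribed ends and $d\Phi\le0$ therefore form a convex set. Given a compact family of such data, we replace the Hamiltonians at the ends by approximants and perturb the family. The resulting error in~\eqref{eq:energy} is as small as we like, and we absorb it by decreasing $\eta$ at the outputs. In this way we obtain the following operations, compatible with continuation in $\cH$ and with changes of window.

For $G,H\in\cH$, the datum $G\beta_1+H\beta_2$ on the pair of pants, with closed forms $\beta_i$, defines an associative and graded commutative product
$$
 F^{[a,b)}(G)\otimes F^{[a',b')}(H)\to F^{[\max(a+b',a'+b),\,b+b')}(G+H).
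$$
For $G=H$ this is the usual product, which induces the one on $SH(K)$. The sphere with one output defines a unit in $F^{[a,b)}(\theta)$ for $b>0$. The sphere with one input defines, for negative $H'$, a chain map $FC(H')\to\K$ that sends $FC^{<0}(H')$ to $\mathfrak m$. It induces functionals
$$
 \tr:F^{[a,b)}(H)\to\cE\qquad(H\le0,\ a\le0).
$$
For $G+H\le0$ we get a graded symmetric pairing
$$
 F^I(G)\times F^{-I}(H)\to\cE,\qquad\la x,y\ra=\tr(xy).
$$
Its value is unchanged by continuation in either argument, as long as the sum of the Hamiltonians stays nonpositive.

\begin{lemma}\label{lem:dual}
Let $H\in\cH$ have noncritical slope.

(a) The family $F(H)$ is tame, and the pairing induces an almost isomorphism $F^I(H)\to F^{-I}(-H)^\vee$.

(b) If $\Gamma$ is discrete, the action spectrum of $H$ is closed and has measure zero. If $a,b$ avoid it, then $F^I(H)$ is finite dimensional over $\bk$ and the map in (a) is an isomorphism.
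\end{lemma}

\begin{proof}
Given $I$ and $\eta$, choose a regular $H'=H+\kappa$, with $\kappa$ small and $|\kappa|<\eta/2$, for which $a$ and $b$ are not actions. Put $\bar H'(t,x)=-H'(-t,x)$. By the maximum principle, lowering a noncritical slope slightly, far out in the end, does not change the filtered complex. Hence the shifts factor as
\begin{gather*}
 F^{I-\eta}(H)\to FH^I(H')\to F^{I+\eta}(H),\\
 F^{-I-\eta}(-H)\to FH^{-I}(\bar H')\to F^{-I+\eta}(-H).
\end{gather*}
This proves tameness. Reversing loops identifies $FC(H')$ with the $\K$-dual of $FC(\bar H')$ and changes the sign of the action. By Lemma~\ref{lem:K}(a),(b) this gives $FH^I(H')\cong FH^{-I}(\bar H')^\vee$.

Capping off the output of a pair of pants gives a cylinder with two inputs. Its datum can be deformed to the constant datum $H'dt$ flanked by continuation data. So, under the maps above, $\la\cdot,\cdot\ra$ agrees with this perfect pairing. It follows that the shift by $2\eta$ kills the kernel and the cokernel in (a).

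The assertion about the spectrum in (b) is the usual consequence of compactness and Sard's theorem~\cite{Sch}. If $a,b$ avoid the spectrum, all the maps above are isomorphisms for small $\eta$ and $\kappa$.
\end{proof}

\subsection{The Mayer--Vietoris sequence}\label{ss:MV}

A \emph{separated square} $(H;P,Q)$ consists of autonomous Hamiltonians, with $P,Q\ge0$, for which there is a smooth function $g$ with the following properties: $dg$ has compact support, $g$ Poisson commutes with $H,P,Q,\theta$, and $g\le0$ on $\supp P$ while $g\ge1$ on $\supp Q$. The \emph{vertices} of the square are $H$, $H+P$, $H+Q$ and $H+P+Q$.

\begin{lemma}[after Varolgunes~\cite{Var}]\label{lem:MV}
A separated square gives an exact triangle
$$
 F^I(H)\to F^I(H+P)\oplus F^I(H+Q)\to F^I(H+P+Q)\xrightarrow{\ \delta\ }F^I(H),
$$
natural in $I$, in which $\delta$ has degree $-1$ and the other maps are signed continuation maps. It has the following properties.

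(a) If each vertex of one separated square is at most the corresponding vertex of another, then $\delta$ commutes with continuation.

(b) Let $G,H,P,Q,g\in\cH$. For $y\in F^{I'}(G)$ and $x\in F^I(H+P+Q)$ we have $\delta(yx)\doteq y\,\delta(x)$, where the left side refers to the square $(G+H;P,Q)$.
\end{lemma}

\begin{proof}
\emph{Exactness.} Choose an approximant $H'$ of $H$ such that all four vertices of $(H';P,Q)$ are regular and $|\{g,\kappa\}|<1$. Along a $1$-periodic orbit of any vertex, $g$ varies by less than $1$. So no such orbit meets both $\supp P$ and $\supp Q$.

Use monotone homotopies of the form $H'+f_1(s)P+f_2(s)Q$ for the four edges, and for a $1$-parameter family joining the two broken paths around the square. A solution that does not strictly lower the action has zero energy, so it is constant at a common orbit. Now perturb these data slightly to achieve transversality. By Gromov compactness, a solution that does not strictly lower the action is then close to one of these constant solutions. It therefore joins a loop to itself and preserves the action exactly. Thus the four Floer complexes, the continuation maps and the chain homotopy form a total complex $\Tot$ that is filtered by action. The action-preserving part $\p_0$ of its differential splits as a direct sum over loops $x$.

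Suppose that $x$ misses $\supp Q$. Along each of the two edges that add $Q$, the unperturbed homotopy is constant near $x$. So $x$ is an orbit at both ends of the edge or at neither. In the first case the constant solution is regular and persists uniquely. Both edges thus act by isomorphisms on the summand of $x$, which is therefore acyclic. The same argument applies if $x$ misses $\supp P$.

Hence $\p_0$ has an action-preserving contraction $h$. By Gromov compactness, $\p-\p_0$ lowers the action by a definite amount. So $\p h+h\p$ is unipotent on each window, and $\Tot^I$ is acyclic.

Filter $\Tot^I$ in three steps: the top vertex, the two middle vertices, the bottom vertex. Acyclicity identifies the homology of the top vertex, up to a degree shift, with that of the cone of the map from the bottom vertex to the middle ones. This gives the exact triangle for $(H';P,Q)$. Any chain map between two such acyclic complexes that preserves the three steps commutes with $\delta$.

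\emph{Naturality.} For two squares as in (a) we construct such a chain map. Its component from a vertex $v$ of the first square to a vertex $w\ge v$ of the second counts cylinders in a family whose dimension is the number of edges from $v$ to $w$. The parameter space is a point, an interval or a hexagon. On its boundary the data are prescribed, by breaking off an edge or the face of one of the two squares. Monotone homotopies form a convex set, so the families can be filled in inductively. We then perturb, using a smaller $\eta$ for the second square to absorb the error in~\eqref{eq:energy}.

The boundaries of the $1$-dimensional moduli spaces give the chain map equation. On the vertices the map induces the continuation maps. Applying this to successive approximants of a single square, we can pass to the direct limit, which is exact. This defines the triangle in the statement, shows that it is independent of choices, and proves (a).

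For (b), repeat the construction with pairs of pants that have $G$ at the first input. The required families exist because the $\cH$-valued data with $d\Phi\le0$ form a convex set. For suitable approximants we obtain a filtered chain map
$$
 FC(G)\otimes\Tot(H;P,Q)\to\Tot(G+H;P,Q)
$$
that preserves the three steps and induces the product on the vertices. Inserting a cycle that represents $y$ proves (b).
\end{proof}

\section{Poincar\'e duality}\label{sec:PD}

\subsection{The product and the trace}

Choose a proper smooth function $\rho:U\to[0,\infty)$. If $h$ is smooth and eventually constant, then $h\circ\rho$ extends smoothly to $M$ by that constant. Let $\cH$ be spanned by these functions and $\theta$. Fix a smooth nonincreasing $\chi:\R\to[0,1]$ that equals $1$ on $(-\infty,-\frac12]$ and $0$ on $[-\frac14,\infty)$. For integers $1\le s\le t$ put
$$
 u_s=\chi(\rho-s),\qquad v_t=\chi(t-\rho)+\theta.
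$$
Then $u_s$ increases with $s$, $v_t$ decreases with $t$, and
\begin{equation}\label{eq:uv}
 v_t\ge\theta,\qquad u_{t+1}+v_t\ge1.
\end{equation}
The supports of $u_t$ and $v_t$ are separated by a function $g\in\cH$. Omitting the window from the notation, we define
$$
 X_{s,t}=\varinjlim_NF(Nu_s+Nv_t),\qquad X_s=\varprojlim_tX_{s,t},\qquad X=\varinjlim_sX_s.
$$
The submodules $W_{s,t}=\ker(X_s\to X_{s,t})$ form a neighbourhood basis of $0$ in $X_s$.

Let $K_{s,t}=\rho^{-1}[s,t]$. The function $u_s+v_t$ vanishes on $K_{s,t}$ and is at least $1+\theta$ outside $K_{s-1,t+1}$. Restriction therefore factors as
$$
 SH(K_{s-1,t+1})\to X_{s,t}\to SH(K_{s,t}),
$$
and $X^I=RFH^I(U)$ as topological modules. The products on the $X_{s,t}$ induce a separately continuous product on $X$.

The squares $(0;Nu_s,Nv_t)$ give maps $\delta^0:X_{s,t}\to F(0)$, which are compatible with one another by Lemma~\ref{lem:MV}(a). We define the \emph{trace} to be the continuous functional
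$$
 \eps=\tr\circ\,\delta^0:X^{[a,b)}\to\cE\qquad(a\le0).
$$
It does not depend on $\rho$. Indeed, let $\rho'$ be another choice. For each $s$ there is an $s'$ with $u_s\le u'_{s'}$, and for each $t'$ we have $v_t\le v'_{t'}$ when $t$ is large. So Lemma~\ref{lem:MV}(a) applies. Changes of $\chi$ and $\theta$ are handled in the same way, after increasing $N$.

\subsection{Two exact triangles}\label{ss:triangles}

For each sign define
\begin{align*}
 A_t^\pm&=F(-tu_t\pm\theta),& A^\pm&=\varprojlim_tA^\pm_t,\\
 D_s^\pm&=\varinjlim_NF(Nu_s\pm\theta),& D^\pm&=\varinjlim_sD_s^\pm=\varinjlim_tF(tu_t\pm\theta).
\end{align*}
For closed $M$ the two signs agree and $D^\pm=SH(M\setminus U)$. Continuation gives maps $e^\pm:A^\pm\to D_s^\pm$ and $\iota^\pm:D_s^\pm\to X_s$, and we use the same letters in the limit over $s$.

The pairings of \S\ref{sec:floer} induce pairings between $A^\mp$ and $D^\pm$. Taking the inverse limit in Lemma~\ref{lem:dual}(a), we see that
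\begin{equation}\label{eq:AD}
 (A^\mp)^I\to\bigl((D^\pm)^{-I}\bigr)^\vee\quad\text{is an almost isomorphism.}
\end{equation}
Since functionals separate points, it follows that an element of $D^\pm$ which pairs to zero with $A^\mp$ is killed by every shift. For $\xi\in A^-$ and $\xi'\in A^+$ we have
\begin{equation}\label{eq:sym}
 \la e^-\xi,\xi'\ra=\la\xi,e^+\xi'\ra,
\end{equation}
because both sides equal $\tr(\xi\xi')$.

Consider the separated square
\begin{equation}\label{eq:square}
 (-tu_t\pm\theta;\ tu_t+Nu_s,\ Nv_t\mp\theta),\qquad N\ge1.
\end{equation}
Its vertices are
$$
 -tu_t\pm\theta,\qquad Nu_s\pm\theta,\qquad-tu_t+Nv_t,\qquad Nu_s+Nv_t.
$$
They increase with $N$ and $s$ and decrease with $t$. Put $Z_t=\varinjlim_NF(-tu_t+Nv_t)$. Lemma~\ref{lem:MV} gives exact triangles, natural in $s$ and $t$,
\begin{equation}\label{eq:finite}
 A_t^\pm\to D_s^\pm\oplus Z_t\to X_{s,t}\xrightarrow{\ \delta^\pm\ }A_t^\pm.
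\end{equation}

\begin{lemma}\label{lem:triangle}
(a) For each $s$, the triangle
$$
 A^\pm\xrightarrow{\ e^\pm\ }D_s^\pm\xrightarrow{\ \iota^\pm\ }X_s\xrightarrow{\ \delta^\pm\ }A^\pm
$$
is an almost exact complex. So is its direct limit over $s$.

(b) Let $t'\ge t+(b-a)$, and suppose that $\xi\in(A^\pm)^I$ vanishes in $A_{t'}^\pm$. Then every shift of $\xi$ lies in $\delta^\pm(W_{1,t})$.
\end{lemma}

\begin{proof}
We drop the sign. Put $c=b-a$. For integers $t'\ge t+c$ we have, by~\eqref{eq:uv},
$$
 \bigl(-tu_t+(N+c)v_t\bigr)-\bigl(-t'u_{t'}+Nv_{t'}\bigr)\ge c\,(u_{t'}+v_t)\ge c.
$$
So $Z_{t'}^I\to Z_t^I$ vanishes by~\eqref{eq:zero}. The inverse system $(D_s\oplus Z_t)_t$ therefore has limit $D_s$ and vanishing $\varprojlim^1$.

Break~\eqref{eq:finite} into three short exact sequences by means of the images of its three maps. The first image is a quotient of $A_t$ and the third is a submodule of $A_t$. Both are tame, so their $\varprojlim^1$ is null by Lemma~\ref{lem:lim1}. The second image is a quotient of $D_s\oplus Z_t$, so its $\varprojlim^1$ vanishes. The three sequences thus remain almost exact in the inverse limit. Direct limits are exact, and (a) follows.

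For (b), note that $e:A\to D_1$ factors through $A_{t'}$. So $e\xi=0$, and by (a) any shift of $\xi$ equals $\delta x$ for some $x\in X_1$. The component of $x$ in $X_{1,t'}$ is killed by $\delta$, so it comes from an element $(d,z)\in D_1\oplus Z_{t'}$. Since $z$ vanishes in $Z_t$, we have $x-\iota d\in W_{1,t}$.
\end{proof}

\begin{lemma}[Stokes formula]\label{lem:Stokes}
For $d\in(D^\pm)^{-I}$ and $x\in X^I$,
$$
 \eps\bigl(\iota^\pm(d)\,x\bigr)\doteq\la d,\delta^\mp x\ra.
$$
\end{lemma}

\begin{proof}
Choose $s$ and $N_0$ such that $x$ comes from $X_s$ and $d$ comes from $F(G)$, where $G=N_0u_s\pm\theta$. Fix $t\ge\max(s,N_0)$, and represent the component of $x$ in $X_{s,t}$ in some $F(Nu_s+Nv_t)$. Add $G$ to the square~\eqref{eq:square} with sign $\mp$. The vertices become
$$
 N_0u_s-tu_t,\quad(N_0+N)u_s,\quad N_0u_s-tu_t+Nv_t\pm\theta,\quad(N_0+N)u_s+Nv_t\pm\theta.
$$
By Lemma~\ref{lem:MV}(b), the connecting map of this square sends $d\cdot x$ to $d\cdot\delta^\mp x$, up to sign. Since $N_0u_s\le tu_t$ and $\theta\le v_t$, its vertices are at most those of $(0;N'u_s,N'v_t)$, where $N'=N_0+N+1$. By Lemma~\ref{lem:MV}(a), $\delta^0(\iota^\pm(d)\,x)$ is, up to sign, the image of $d\cdot\delta^\mp x$ in $F(0)$. Now apply $\tr$.
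\end{proof}

\subsection{Proof of Theorem~\ref{thm:PD}}

\begin{proof}[Proof of part (a)]
We show that $PD$ is an almost isomorphism, working with homogeneous elements. A step marked $(*)$ holds after shifting the elements and functionals under consideration by an arbitrary positive amount. There are only finitely many such steps, so the total shift is as small as we like.

\emph{The kernel.} Suppose that $PD(x)=0$. By Lemma~\ref{lem:Stokes}, $\delta^-x$ pairs to zero with $D^+$. So $\delta^-x=0$ $(*)$ by~\eqref{eq:AD}, and $x=\iota^-d$ for some $d\in D^-$ $(*)$ by Lemma~\ref{lem:triangle}(a).

By Lemma~\ref{lem:Stokes} again, the functional $\la d,\cdot\ra$ on $A^+$ vanishes on the image of $\delta^+$, and hence on $\ker e^+$ $(*)$. It therefore factors through the image of $e^+$, and we extend it from there to $D^+$. By~\eqref{eq:AD} the extension is given by some $\xi\in A^-$ $(*)$. Using~\eqref{eq:sym} we find
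$$
 \la d,\xi'\ra=\la\xi,e^+\xi'\ra=\la e^-\xi,\xi'\ra\qquad\text{for all }\xi'\in A^+.
$$
Thus $d=e^-\xi$ $(*)$, and $x=\iota^-e^-\xi=0$.

\emph{The cokernel.} Let $\phi$ be a continuous functional on $X^{-I}$. By~\eqref{eq:AD}, $\phi\circ\iota^+=\la\xi,\cdot\ra$ for some $\xi\in A^-$ $(*)$. For all $\xi'\in A^+$ we have
$$
 \la e^-\xi,\xi'\ra=\phi(\iota^+e^+\xi')=0.
$$
So $e^-\xi=0$ $(*)$, and $\xi=\delta^-x$ for some $x\in X$ $(*)$. By Lemma~\ref{lem:Stokes}, after subtracting $\pm PD(x)$ we may assume that $\phi$ vanishes on $\iota^+D^+$.

By continuity, $\phi$ also vanishes on the image of some $W_{1,t}$. Choose $t'$ as in Lemma~\ref{lem:triangle}(b). If $y\in X$ and $\delta^+y$ vanishes in $A^+_{t'}$, then by the two parts of that lemma every shift of $y$ lies in the sum of $\iota^+D^+$ and the image of $W_{1,t}$. So $\phi$ factors through the image of $\delta^+:X\to A^+_{t'}$ $(*)$. Extend it to $A_{t'}^+$. By Lemma~\ref{lem:dual}(a), the extension equals $\la d,\cdot\ra$ for some $d\in F(t'u_{t'}-\theta)$ $(*)$. Lemma~\ref{lem:Stokes} now gives $\phi=\pm PD(\iota^-d)$.
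\end{proof}

\begin{proof}[Proof of part (b)]
Assume that $\pm a$ and $\pm b$ avoid the spectra of the countably many Hamiltonians $tu_t\pm\theta$. This excludes a set of measure zero. By Lemma~\ref{lem:dual}(b), in the windows $\pm I$ the spaces $A_t^\pm$ are finite dimensional and dual to $F(tu_t\mp\theta)$. The $\varprojlim^1$ terms above then vanish. So~\eqref{eq:AD}, Lemma~\ref{lem:triangle} and the preceding proof hold without shifts, and $PD$ is bijective.

Next we show that $X$ is Tate. Drop the sign, and note that $A$ is linearly compact. The map $\delta:X_s\to A$ is continuous, and it is open by Lemma~\ref{lem:triangle}(b). The finite dimensional images of the $A_t$ in $D_s$ decrease with $t$, so they equal $e(A)$ for large $t$. For such $t$, an element of $W_{s,t}\cap\ker\delta$ has the form $\iota d$, where $d\in e(A)$ by~\eqref{eq:finite}. It therefore vanishes.

Thus $\delta:X_s\to A$ is a local homeomorphism for every $s$, and all the maps $X_s\to X_{s'}$ are open. It follows that for large $t$ the space $W_{1,t}$ embeds as an open subspace $W^I\subset X^I$, isomorphic to an open subspace of $A$. So $X^I$ is Tate. The codimension of $W^I$ is countable, because each $X_{s,t}$ has countable dimension.

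The pairing $\eps(xy)$ is separately continuous. It vanishes on $W^I\times W^{-I}$, since on $X_1$ it can be computed in $X_{1,1}$. Hence $PD$ is continuous. So $PD(W^I)$ is a linearly compact, hence closed, subspace of countable codimension in the Tate space $(X^{-I})^*$. A linearly compact space is a product of copies of $\bk$, so it cannot have countably infinite dimension. Therefore $PD(W^I)$ meets an open linearly compact subspace in a closed subspace of finite codimension, which is open. Thus $PD$ is open.
\end{proof}

\section{Frobenius algebra structure}\label{sec:Frob}

\subsection{Passing to all action windows}

\begin{proof}[Proof of Theorem~\ref{thm:Frob}]
Put $\widetilde X=\varinjlim_b\varprojlim_aX^{[a,b)}$ and $X^{\ge a}=\varinjlim_bX^{[a,b)}$. Each $T^\gamma$ induces isomorphisms $X^I\cong X^{I-\gamma}$, so it acts on $\widetilde X$ by a homeomorphism. Hence $\widetilde X$ is a $\K$-vector space.

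Multiplication by an element of $\varprojlim_aX^{[a,b)}$ gives compatible continuous maps $X^{I'}\to X^{I'+b}$. This makes $\widetilde X$ a unital graded commutative algebra with a separately continuous product. The closure of $\{0\}$ is therefore an ideal. The trace is continuous because it factors through $X^{\ge0}$. So the product and the trace descend to $RFH(U)$.

By Lemma~\ref{lem:K}(d), reduction modulo $\mathfrak m$ identifies the continuous $\K$-linear maps $\widetilde X\to\K$ with the continuous functionals. We lift $\eps$ in this way, and it suffices to argue with functionals.

Let $\phi$ be a continuous functional on $\widetilde X$. It vanishes on the preimage of an open submodule $W\subset X^{\ge a}$, for some $a$. We may therefore extend it to a functional on $X^{\ge a}/W$. This gives continuous functionals $\phi_b$ on $X^{[a,b)}$, compatible as $b\to\infty$. Apply to them the natural map of Theorem~\ref{thm:PD}(a) with $\eta=1$. We get compatible elements $x_b\in X^{[1-b,1-a)}$, which define an element $x\in\widetilde X$. The functional $PD(x_b)$ is the pullback of $\phi_b$ to $X^{[a-1,b-1)}$. Any $y\in\widetilde X$ has a component $y_b$ in this module for large $b$, and
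$$
 \eps(xy)=\eps(x_by_b)=\phi(y).
$$
Thus $x\mapsto\eps(x\,\cdot)$ is surjective.

If $y$ is nonzero in $RFH(U)$, it lies outside some open submodule, so some continuous functional is nonzero on $y$. By surjectivity, $\eps(xy)\ne0$ for some $x$. Since the pairing is graded symmetric, this proves injectivity.
\end{proof}

\subsection{Relation to the Liouville case}

\begin{proof}[Proof of Theorem~\ref{thm:Liouville}]
Let $\p V=\{r=1\}$, and assume that $|a|$ and $|b|$ are neither $0$ nor Reeb periods. For $r_0\le r_1\le1$ put $K=[r_0,r_1]\times\p V$. Then $SH^I(K)$ is the symplectic homology of a trivial cobordism in the sense of~\cite{CO}. It is computed by Hamiltonians that vanish on $K$ and rise steeply on both sides. Their orbits in the window have actions close to $-r_0\tau$, $0$ or $r_1\tau$, where $\tau$ is a Reeb period.

For $r_0$ close to $1$, none of these actions crosses $a$ or $b$ as $r_0$ and $r_1$ vary. All restriction maps among these sets $K$ are then isomorphisms. We obtain isomorphisms of discrete spaces, compatible with products and changes of window,
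$$
 RFH^I(U)\cong SH^I([r_0,1]\times\p V)\cong SH^I(\p V).
$$
By~\cite[Theorem 1.2]{COT}, the canonical map from $RFH(\p V)=\varinjlim_b\varprojlim_aSH^I(\p V)$ to $\varprojlim_a\varinjlim_bSH^I(\p V)$ is an isomorphism of Tate spaces. Hence $RFH(U)\cong RFH(\p V)$ as topological algebras.

It remains to compare the traces, for which we take $a<0$. The squares $(0;P,Q)$, with $P$ supported on the inner side of $K$ and $Q$ on the outer side, define a trace $\tr\circ\,\delta$ on each $SH^I(K)$. These traces commute with restriction by Lemma~\ref{lem:MV}(a). So we may compute $\eps$ with a V-shaped Hamiltonian $H=P+Q$ for $\p V$, with large opposite slopes and flattened near $\p V$.

The square $(-H;2P,2Q)$ has vertices $-H$, $P-Q$, $Q-P$, $H$, and these are at most the vertices of $(0;P,Q)$. So $\eps$ is the composition of its connecting map $\delta:F^I(H)\to F^I(-H)$ with $\tr$. The two middle vertices are $C^0$-close to Hamiltonians that are linear across $\p V$ and have no actions near $I$. We may replace them by these Hamiltonians, using the naturality argument of Lemma~\ref{lem:MV} and a small shift. The total complex in the window $I$ is then the cone of the secondary continuation map from $-H$ to $H$, which interpolates between the factorizations through the two middle vertices. So $\delta$ is the inverse of this map, up to sign.

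This secondary continuation map is the map $\vec{\boldsymbol c}$ of~\cite[\S5.7]{CHO}. By~\cite[\S5.8]{CHO}, the counit is, up to sign, $\vec{\boldsymbol c}^{\,-1}$ followed by evaluation on the unit. Since $\la1,y\ra=\tr(y)$, the counit equals $\pm\eps$. Both are supported in a single degree, so the sign is global.
\end{proof}

\section{Open-closed structure}\label{sec:open}

\begin{proof}[Proof of Theorem~\ref{thm:open}]
We replace orbits by time-one chords of $L$, and punctured spheres by discs with boundary punctures and with data that vanish along the boundary. There is no bubbling, and $\K=\cE=\bk$. Noncritical slopes must now also avoid the lengths of Reeb chords. Lemmas~\ref{lem:dual} and~\ref{lem:MV} hold with the same proofs. We denote the resulting functionals by $\tr_L$ and $\eps_L$.

\emph{Duality and the zipper.} The disc with one interior and one boundary puncture, with datum $H\beta$ for a closed form $\beta$, defines maps
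$$
 \zeta:F^I(H)\to F^I(H;L),\qquad\zeta^*:F^I(H;L)\to F^I(H).
$$
The usual deformations of punctured discs apply, since our spaces of data are convex (compare~\cite{Ab} and~\cite[\S6.2]{CHO}). They show that $\zeta$ is multiplicative, unital and central, and that
$$
 \zeta^*(\zeta(c)x)\doteq c\,\zeta^*(x),\qquad\zeta^*(xy)=(-1)^{|x||y|}\zeta^*(yx),\qquad\tr_L\doteq\tr\circ\,\zeta^*.
$$
Both maps commute with continuation, so they induce continuous maps in the limit. The naturality argument of Lemma~\ref{lem:MV}, with this disc in place of the cylinder, gives $\delta\zeta^*\doteq\zeta^*\delta$. Hence $\eps_L\doteq\eps\circ\zeta^*$.

This proves the first displayed identity of the theorem. It also shows that $\tr_L(xy)$ and $\eps_L(xy)$ are graded symmetric. The proofs of duality in Theorems~\ref{thm:PD} and~\ref{thm:Frob} use commutativity only through these two symmetries, so they apply to $RFH(U;L)$.

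\emph{The Cardy condition.} For large $c$ put $B^\pm=F^{[-c,c)}(\pm\theta;L)$. These spaces are finite dimensional, independent of $c$, and dual to each other. The disc with two outputs defines a tensor $\sum_ib_i\otimes b_i'\in B^+\otimes B^+$. By gluing,
\begin{equation}\label{eq:copair}
 \sum_i\la b_i,\xi\ra\la b_i',\xi'\ra\doteq\la\xi,\xi'\ra\qquad(\xi,\xi'\in B^-).
\end{equation}
The composition $\zeta\zeta^*$ counts annuli with an input on one boundary circle and an output on the other. Degenerating the annulus along two arcs joining these circles gives the Cardy relation, as in~\cite{Ab}. We let the Hamiltonian of the input pass through one of the arcs and split off the disc with two outputs. This yields
$$
 \zeta\zeta^*(x)=\sum_i\pm\,b_i'\,x\,b_i\quad\text{in }F^{I+2c}(H+2\theta;L),\qquad x\in F^I(H;L),
$$
with signs that depend only on degrees. The shift $2c$ does not depend on $H$ or $I$. So the same formula holds in $RFH(U;L)$, with $\iota^+b_i$ and $\iota^+b_i'$ in place of $b_i$ and $b_i'$. It suffices to show that $\sum_i\iota^+b_i\otimes\iota^+b_i'=0$.

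Take homogeneous $x,y\in\widetilde X$, and enlarge $c$ so that both have components in the window $[-c,c)$. Lemma~\ref{lem:Stokes}, equation~\eqref{eq:copair} and the invariance of the pairing under continuation give
$$
 \sum_i\eps_L(\iota^+b_i\cdot x)\,\eps_L(\iota^+b_i'\cdot y)\doteq\la\delta^-x,\delta^-y\ra=\la e^-\delta^-x,\delta^-y\ra=0.
$$
The pairing on $RFH(U;L)$ is nondegenerate, so the tensor vanishes in each bidegree. Thus $\zeta\zeta^*=0$.
\end{proof}

\section{Computations for the cylinder}\label{sec:ex}

Let $M=\R/\Z\times\R$ with $\lambda=p\,dq$, and $\bk=\Z/2$. Choose $\theta=\theta(p)$ with $|\theta'|<1$. A subscript $m$ denotes the direct summand of winding number $m$. For $m\ne0$, the orbits of a Hamiltonian $h(p)$ with this winding number form one circle for each solution of $h'(p)=m$, with action $mp-h(p)$. If a window contains exactly one such circle, and $h''\ne0$ there, the Floer homology in that window is $H_*(S^1)$ up to a degree shift~\cite{CFHW}.

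\begin{proof}[Proof of Proposition~\ref{prop:examples}]
(a) Choose $h\ge0$, of positive slope at infinity, whose only critical points are nondegenerate minima of value $0$ at $p=0$ and $p=1$ and a nondegenerate maximum between them. Then $SH^I(\p U)=\varinjlim_NF^I(Nh)$.

Fix $m$ with $|m|>\max(|a|,b)$. For large $N$ the equation $Nh'=m$ has three solutions, whose actions tend to $0$, $m$ and $-\infty$. Only the first action lies in $I$, and none crosses $a$ or $b$ as $N$ grows further. Hence $SH^I(\p U)_m\cong H_*(S^1)$. So $SH^I(\p U)$ has countably infinite dimension. The same is true of $SH^{-I}(\p U)$, whose dual therefore has uncountable dimension.

(b) Let $U=\{p\in\Omega\}$, where $\Omega\subset(1,2)$ is open and has infinitely many components. We use windows as in Theorem~\ref{thm:PD}(b) whose endpoints are not integer multiples of endpoints of these components. Fix $m\ne0$, so that $F(\pm\theta)_m=0$.

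The space $D_m^\pm$ is computed by finite sums of bump functions of $p$, at most one in each component $(p_-,p_+)$ of $\Omega$. By Lemma~\ref{lem:MV} it splits as a direct sum over the components. A steep bump contributes two circles of orbits. As the bump grows, the action of one circle tends to $-\infty$. The action of the other tends to $mp_-$ if $m>0$, and to $mp_+$ if $m<0$. So $(D_m^\pm)^I$ contains one copy of $H_*(S^1)$ for each component for which this limit lies in $I$.

The map $e^\pm$ factors through $F(\pm\theta)$, so it vanishes in winding number $m$. Lemma~\ref{lem:triangle} and~\eqref{eq:AD} give short exact sequences
$$
 0\to(D_m^+)^I\to X_m^I\to\bigl((D_{-m}^-)^{-I}\bigr)^\vee\to0.
$$
For $m<0$ it follows that $X_m^I=0$ if $I$ misses $[2m,m]$, and that $X_m^I$ is independent of $I$ once $I\supset[2m,m]$. This stable space is the closed summand $RFH(U)_m$ of $RFH(U)$. Every neighbourhood of $0$ contains it when $m$ is sufficiently negative.

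The summand $RFH(U)_m$ contains the closed subspace $\ker\delta^+\cong D_m^+$, which has countably infinite dimension and so is not linearly compact. Closed subspaces of linearly compact spaces are linearly compact. Hence $RFH(U)$ has no open linearly compact subspace.
\end{proof}

\appendix
\section{The coefficient field}\label{app}

The following facts are classical. For $\Gamma=0$ they reduce to linear algebra.

\begin{lemma}\label{lem:K}
(a) Every functional on an $\cO$-submodule $J\subset\K$ is multiplication by an element of $\K$, followed by reduction modulo $\mathfrak m$.

(b) The module $\cE$ is injective, and functionals separate the points of every $\cO$-module.

(c) An inverse sequence of subquotients of finite dimensional $\K$-vector spaces has vanishing $\varprojlim^1$.

(d) Every functional on a $\K$-vector space $Y$ lifts uniquely to a $\K$-linear map $Y\to\K$. If $Y$ has a linear topology in which all $T^\gamma$ act by homeomorphisms, then the lift is continuous if and only if the functional is.
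\end{lemma}

\begin{proof}
A coset of a submodule of $\K$ prescribes the coefficients of a series on an initial segment of $\Gamma$. A nested family of cosets therefore has a common point: take the prescribed coefficients and set the others equal to zero. The support of this series is again well ordered. In other words, $\K$ is a linearly compact $\cO$-module.

For (a), apply this to the nested cosets $\{z:zj\equiv\phi(j)\bmod\mathfrak m\}$, $0\ne j\in J$. By Baer's criterion, (a) implies that $\cE$ is injective. It contains the simple module $\cO/\mathfrak m$, which gives (b). Linear compactness passes to finite sums and subquotients, and $\varprojlim^1$ vanishes on inverse systems of linearly compact modules~\cite[Th\'eor\`eme 7.1]{Je}. This gives (c).

For (d), the value of the lift at $y$ is the unique element of $\K$ that represents $z\mapsto\phi(zy)$ as in (a). The preimage of $T^\gamma\mathfrak m$ under the lift is $T^\gamma\ker\phi$, which proves the assertion on continuity.
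\end{proof}

If $\Gamma=\gamma\Z$ with $\gamma>0$, taking the constant coefficient identifies functionals on a module killed by a power of $T^\gamma$ with $\bk$-linear forms. The inverse sends a form $\psi$ to $y\mapsto\sum_{j\ge0}\psi(T^{j\gamma}y)T^{-j\gamma}$. This is the identification used in Theorem~\ref{thm:PD}(b).

\end{document}
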